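\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\HH{\mathcal{H}}
\newcommand\one{\mathbf{1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Pointwise convergence]{Pointwise convergence for the Schr\"odinger equation\\ in critical electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Carleson's problem for the Schr\"odinger equation with scaling-critical electromagnetic potentials in dimensions $n\geq2$. Solutions converge almost everywhere to their data, for all data in $H^s$, if and only if $s\geq\frac{n}{2(n+1)}$. For the inverse-square potential the threshold was previously known only to lie between $\frac14$ and $\frac12$. We transfer the free maximal estimate to the perturbed flow with no loss of derivatives, so the endpoint follows from the recent solution of the free endpoint problem. The same threshold holds for every dilation-homogeneous Schr\"odinger operator, including the Laplacian on an arbitrary open cone, and for many-body Coulomb Hamiltonians.
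\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Carleson's problem, maximal estimates, singular electromagnetic potentials, local smoothing}\\
{\small {\bf AMS Classification:} 42B25, 42B37, 35Q41.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}

Let $n\geq 2$, and let $H$ be a self-adjoint realization of the electromagnetic Schr\"odinger operator
\begin{equation}\label{L}
L=(i\nabla+A(x))^2+V(x),
\end{equation}
with real potentials $A$ and $V$. The solution $e^{-itH}f$ of $i\partial_tu=Hu$ tends to $f$ in $L^2$ as $t\to0$. Carleson's problem asks how much Sobolev regularity of $f$ guarantees that
\begin{equation}\label{conv}
\lim_{t\to0}e^{-itH}f(x)=f(x)\qquad\text{for almost every }x.
\end{equation}

For $H=-\Delta$ the answer is now known. On the line, Carleson \cite{C} and Dahlberg and Kenig \cite{DK} found the condition $s\geq\frac14$. In higher dimensions Sj\"olin \cite{Sj} and Vega \cite{V} proved \eqref{conv} for $f\in H^s$ with $s>\frac12$. The true threshold is
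\begin{equation}\label{sn}
s_n:=\frac{n}{2(n+1)}.
\end{equation}
Bourgain \cite{B} showed that \eqref{conv} can fail for $s<s_n$, and Luc\`a and Rogers \cite{LR} gave a second counterexample. Convergence for $s>s_n$ is due to Du, Guth and Li \cite{DGL} when $n=2$ and to Du and Zhang \cite{DZ} when $n\geq3$. The endpoint $s=s_n$ was obtained in the recent preprints \cite{O1,O2}.

Much less is known when a potential is present. Local smoothing still gives the range $s>\frac12$ for many potentials, see Ben-Artzi and Devinatz \cite{BD} and Ruiz and Vega \cite{RV}. Below $\frac12$ there are results in one dimension \cite{Ch}, and for the harmonic oscillator, whose flow is an explicit transform of the free one \cite{ST}. The half-wave equation with critical potentials has been treated recently in \cite{HW}.

Our main example is the scaling-critical operator
\begin{equation}\label{LAa}
\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},\qquad \hat x=\frac{x}{|x|},
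\end{equation}
where $\A\in L^\infty(\mathbb S^{n-1};\R^n)$ and $a\in L^\infty(\mathbb S^{n-1};\R)$. We assume that its quadratic form $Q$ satisfies the Hardy inequality
\begin{equation}\label{hardy}
Q(u)\geq c\int_{\R^n}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_c^\infty(\R^n\setminus\{0\}),
\end{equation}
for some $c>0$, and we take the Friedrichs extension. This class contains the inverse-square potential $-\Delta+a|x|^{-2}$ with $a>-(n-2)^2/4$. It also contains the planar Aharonov--Bohm field with non-integer flux. We refer to \cite{BPST,FFFP} for the dispersive theory of these operators.

Carleson's problem for the inverse-square potential was studied by Miao, Zhang and Zheng \cite{MZZ}. They proved \eqref{conv} for $s>\frac12$, and for radial data with $s>\frac14$, and they showed that it fails for $s<\frac14$. To our knowledge, the range between $\frac14$ and $\frac12$ has remained open for general data, and the sharp exponent was not known for any singular magnetic field.

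There are two difficulties. First, the methods that go below $\frac12$ use translation invariance, Galilean invariance and parabolic rescaling, and none of these is available for \eqref{LAa} in the required form. Second, the term $A\cdot\nabla$ is not a small error. A wave of frequency $\lambda$ crosses the unit ball in time $\lambda^{-1}$, and during that time the magnetic term changes its phase by an amount of order one.

\subsection{Main results}

We say that $e^{-itH}f$ \emph{converges almost everywhere on} $U$ if there is a function $u(t,x)$ on $[-1,1]\times U$ with the following two properties. For each $t$ it represents $e^{-itH}f$ on $U$, and for almost every $x$ it is continuous in $t$. This gives \eqref{conv}. Suprema over $t$ refer to this representative. We write
\[
Y_s=L^2\quad\text{if } s>s_n,\qquad Y_s=L^{2,\infty}\quad\text{if } s=s_n .
\]

Our first result settles the problem for \eqref{LAa}.

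\begin{theorem}[Pointwise convergence]\label{thm:main}
Let $n\geq2$ and let $\LL_{\A,a}$ satisfy \eqref{hardy}.

\emph{(i)} If $s\geq s_n$ and $f\in H^s(\R^n)$, then $e^{-it\LL_{\A,a}}f$ converges almost everywhere on $\R^n$. Moreover, for each compact $K\subset\R^n\setminus\{0\}$,
\begin{equation}\label{est:main}
\Big\|\sup_{|t|\leq1}|e^{-it\LL_{\A,a}}f|\Big\|_{Y_s(K)}\leq C_{K,s}\|f\|_{H^s(\R^n)}.
\end{equation}

\emph{(ii)} If $0\leq s<s_n$, then there are $f\in H^s(\R^n)$ and a sequence $t_j\to0$ such that
\[
\limsup_{j\to\infty}|e^{-it_j\LL_{\A,a}}f(x)|=\infty\qquad\text{for almost every }x\in\R^n.
\]
\end{theorem}

\begin{remark}\label{rem:inputs}
The free theory enters only through Proposition \ref{prop:known} and Lemma \ref{lem:example}. In all our theorems, the case $s=s_n$ uses the preprints \cite{O1,O2}. The cases $s\neq s_n$ use only published results.
\end{remark}

The proof rests on three observations.

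\begin{itemize}
\item Convergence is a local question. After a cutoff away from the singularities, the solution satisfies a free equation with a compactly supported source. We solve this equation as an ordinary differential equation in a space variable. Up to an elliptic error, the solution becomes a superposition of free waves, each restricted to a half-space. Such restrictions cannot increase a maximal function in $t$. No sum over dyadic frequencies occurs, so nothing is lost at the endpoint.

\item We measure regularity by the time frequency. Multipliers in the time frequency commute with the potentials, so $A$ need only be locally bounded.

\item The only global information needed is the local smoothing effect. For a homogeneous operator it follows from the near orthogonality of the dilates of a quasimode. The eigenfunctions of the angular operator play no role.
\end{itemize}

The second result is the general principle behind Theorem \ref{thm:main}. Let $U\subset X\subset\R^n$ be open sets, and let $H$ be self-adjoint on $L^2(X)$. It need not be semibounded. With $\la\tau\ra=(1+\tau^2)^{1/2}$, put
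\[
\HH^s=D(\la H\ra^{s/2}),\qquad \|f\|_{\HH^s}=\|\la H\ra^{s/2}f\|_{L^2},\qquad E_\tau=\one_{[\tau-1,\tau+1]}(H).
\]
We use two hypotheses, in which $K$ ranges over the compact subsets of $U$.

\begin{itemize}
\item[(H1)] Every $u\in D(H)$ lies in $H^1_{\rm loc}(U)$, and $Hu=Lu$ in $\mathcal D'(U)$ with $L$ as in \eqref{L}. Here $A\in L^\infty_{\rm loc}(U;\R^n)$, and $V$ is a real function with $\|Vu\|_{L^2}\leq C_K\|u\|_{H^1}$ for all $u\in H^1$ supported in $K$.

\item[(H2)] $\|E_\tau f\|_{L^2(K)}\leq C_K\la\tau\ra^{-1/4}\|f\|_{L^2(X)}$ for all $\tau\in\R$ and $f\in L^2(X)$.
\end{itemize}

\begin{theorem}[Transference]\label{thm:general}
Let $n\geq2$ and let $H$ satisfy \emph{(H1)}.

\emph{(i)} Assume also \emph{(H2)}. If $s\geq s_n$ and $f\in\HH^s$, then $e^{-itH}f$ converges almost everywhere on $U$. For each compact $K\subset U$,
\begin{equation}\label{est:general}
\Big\|\sup_{|t|\leq1}|e^{-itH}f|\Big\|_{Y_s(K)}\leq C_{K,s}\|f\|_{\HH^s}.
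\end{equation}

\emph{(ii)} If $0\leq s<s_n$, then there are $f\in\HH^s$ and a sequence $t_j\to0$ such that $\limsup_{j}|e^{-it_jH}f(x)|=\infty$ for almost every $x\in U$.
\end{theorem}

Part (ii) does not use (H2). Thus no potential and no boundary condition allowed by (H1) can lower the threshold. To describe where (H2) holds, let $\delta_\theta u(x)=e^{n\theta/2}u(e^\theta x)$. We call $H$ \emph{homogeneous} if $X$ is a cone and
\begin{equation}\label{homog}
\delta_\theta D(H)=D(H),\qquad H\delta_\theta=e^{2\theta}\delta_\theta H,\qquad\theta\in\R.
\end{equation}

\begin{theorem}[Operators with threshold $s_n$]\label{thm:examples}
Both parts of Theorem \ref{thm:general} apply to the following operators.

\emph{(a)} Every homogeneous operator that satisfies \emph{(H1)}. This includes the Friedrichs extension of $L$ on any open cone $U=X$, whenever $A$ and $V$ are locally bounded on $U$, are homogeneous of degrees $-1$ and $-2$, and the form of $L$ is nonnegative on $C_c^\infty(U)$.

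\emph{(b)} The operator $-\Delta+W$ on $U=X=\R^n$, $n\geq3$, where
\[
W(x)=W_0(x)+\sum_{k=1}^m\frac{e_k}{|\pi_kx-R_k|}.
\]
Here $W_0\in L^n+L^\infty$ is real, $e_k\in\R$, $R_k\in\R^3$, and the $\pi_k:\R^n\to\R^3$ are linear surjections. In this case $\HH^s=H^s(\R^n)$ for $0\leq s\leq2$.
\end{theorem}

\begin{remark}
Case (a) contains the Dirichlet and Neumann Laplacians on an arbitrary open cone, with no regularity of the boundary. It also contains the critical Hardy potential and the Friedrichs Hamiltonians of Calogero--Moser particles and of anyons. Case (b) contains the Coulomb Hamiltonian of $N$ electrons and any number of fixed nuclei on $L^2(\R^{3N})$. Its threshold is $\frac{3N}{6N+2}$, which equals $\frac38$ for the hydrogen atom.
\end{remark}

\begin{remark}
Hypothesis \emph{(H2)} follows from the usual local smoothing estimate
\[
\int_0^1\|\la H\ra^{1/4}e^{-itH}f\|_{L^2(K)}^2\,dt\leq C_K\|f\|_{L^2}^2 .
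\]
Indeed, each $\psi\in\operatorname{Ran}E_\tau$ equals $\int_0^1e^{it(\tau-H)}\psi'\,dt$ for some $\psi'\in\operatorname{Ran}E_\tau$ with $\|\psi'\|\leq2\|\psi\|$. The hypothesis cannot be dropped from part (i). The periodic Laplacian on a cube satisfies \emph{(H1)}, and its threshold is the larger number $\frac{n}{n+2}$, see \cite{CGZ,GT}.
\end{remark}

\subsection{Links to previous works and open questions}

Writing a Duhamel term as a superposition of free waves cut off by half-spaces is an idea from the work of Ionescu and Kenig \cite{IK} on Schr\"odinger maps, see also \cite{BIKT}. We use it for all frequencies at once, with sources in divergence form. The role of the time scale $\lambda^{-1}$ in Carleson's problem was made explicit by Lee \cite{Lee}. Our proof of local smoothing is an elementary form of the dilation commutator method of Lavine \cite{La} and Mourre \cite{Mo}. For the inverse-square potential, smoothing estimates were proved in \cite{BPST} by separation of variables. The perturbation step in Section \ref{sec:smoothing} follows Kato \cite{K}.

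We do not determine the size of the maximal function near the singular set of the potentials, nor the dimension of the divergence set for $s>s_n$.

\subsection{Structure of the paper}

Section \ref{sec:free} collects what we need about the free flow. Section \ref{sec:local} contains the localized maximal estimate, and Section \ref{sec:smoothing} the local smoothing estimates. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorems \ref{thm:main} and \ref{thm:examples} in Section \ref{sec:main}.

Throughout, $\|\cdot\|$ denotes the $L^2$ norm and the Fourier transform is unitary. We give $L^{2,\infty}$ an equivalent norm for which it is a Banach lattice, so that Minkowski's integral inequality holds in $Y_s$. On bounded sets $L^2\subset Y_s\subset L^1$.

\section{The free maximal function}\label{sec:free}

In this section we put the known results on $e^{it\Delta}$ in the form in which they will be used. The first tool is Nikishin's theorem \cite{N}, see also \cite[Chapter VI]{GR}.

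\begin{lemma}[Nikishin]\label{lem:nik}
Let $\mathcal X$ be a separable Hilbert space, let $0<|E|<\infty$, and let $T_j:\mathcal X\to L^2(E)$, $j\in\N$, be bounded linear maps. Suppose that $Mf=\sup_j|T_jf|$ is finite almost everywhere for every $f\in\mathcal X$. Then there is a set $E'\subset E$ of positive measure such that
\[
\|Mf\|_{L^{2,\infty}(E')}\leq C\|f\|_{\mathcal X},\qquad f\in\mathcal X.
\]
\end{lemma}

\begin{proposition}[Free convergence]\label{prop:known}
Let $n\geq2$.

\emph{(i)} \emph{(\cite{DGL,DZ})} If $s>s_n$, then $\|\sup_{0<t\leq1}|e^{it\Delta}g|\|_{L^2(B(0,1))}\leq C_s\|g\|_{H^s}$.

\emph{(ii)} \emph{(\cite{O1,O2})} If $g\in H^{s_n}(\R^n)$ and $t_j\downarrow0$, then $e^{it_j\Delta}g\to g$ almost everywhere.
\end{proposition}

The papers \cite{O1,O2} prove convergence along the continuum $t\downarrow0$, but we need only sequences. A standard argument turns this into an inequality.

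\begin{lemma}\label{lem:free}
Let $s\geq s_n$ and let $B$ be a ball. For all $g\in L^2$ with compactly supported Fourier transform,
\begin{equation}\label{est:free}
\Big\|\sup_{|t|\leq1}|e^{it\Delta}g|\Big\|_{Y_s(B)}\leq C_{B,s}\|g\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
The $H^s$ norm is invariant under translations and under $e^{it\Delta}$. It therefore suffices to treat $B=B(0,1)$ and $0<t<\varepsilon$ for one $\varepsilon>0$. For $s>s_n$ this is Proposition \ref{prop:known}(i).

Let $s=s_n$. For a finite set $T$, let $C(T)$ be the norm of the operator $g\mapsto\max_{t\in T}|e^{it\Delta}g|$ from $H^s$ to $L^{2,\infty}(B)$. By continuity in $t$, it is enough to bound $C(T)$ uniformly over $T\subset(0,\varepsilon)$ for some $\varepsilon$. If this is impossible, there are finite sets $T_k\subset(0,1/k)$ with $C(T_k)\geq k$. Their union is a sequence decreasing to $0$. Let $M$ be the maximal operator along this sequence.

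By Proposition \ref{prop:known}(ii) and Lemma \ref{lem:nik}, $M$ is of weak type on a set $E'\subset B$ of positive measure. Let $S=\{x\in B:Mg(x)>\alpha\}$. Since $M$ commutes with translations,
\[
|E'\cap(S-y)|\leq C\alpha^{-2}\|g\|_{H^s}^2\qquad\text{for every }y.
\]
Integration over $|y|\leq2$ gives $|E'||S|\leq C\alpha^{-2}\|g\|_{H^s}^2$. Hence $C(T_k)$ is bounded, a contradiction.
\end{proof}

For the negative result we use the following form of the counterexample. It is what Luc\`a and Rogers establish in \cite[Section 3]{LR}, where the lower bound holds at every point of $(0,\frac12)\times B^{n-1}(0,\frac12)$.

\begin{lemma}[Bourgain, Luc\`a--Rogers]\label{lem:example}
There are a closed ball $B_0\subset\R^n$ and a constant $C_0$ with the following property. If $s'<s_n$ and $\lambda$ is large, then there is a function $g_\lambda$ with $\|g_\lambda\|=1$ and $\operatorname{supp}\widehat{g_\lambda}\subset\{|\xi|\leq C_0\lambda\}$ such that
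\[
\sup_{0<t<1/\lambda}|e^{it\Delta}g_\lambda(x)|>\lambda^{s'}\qquad\text{for all }x\in B_0 .
\]
\end{lemma}

Since $B_0$ is compact and $e^{it\Delta}g_\lambda$ is continuous, there is a finite set $T_\lambda\subset(0,1/\lambda)$ such that
\begin{equation}\label{lower}
\max_{t\in T_\lambda}|e^{it\Delta}g_\lambda(x)|>\lambda^{s'}\qquad\text{for all }x\in B_0 .
\end{equation}

\section{The localized maximal estimate}\label{sec:local}

In this section we bound the maximal function of any superposition of compactly supported approximate solutions of the Helmholtz equation. The operator $H$ does not appear.

\begin{proposition}[Localized maximal estimate]\label{prop:local}
Let $s\geq s_n$ and let $B$ be a ball. Let $\phi_\tau$, $F_\tau$ and the vector field $G_\tau$ be $L^2$ functions supported in $B$. Assume that they depend continuously on $\tau\in\R$, vanish for large $|\tau|$, and satisfy
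\begin{equation}\label{helm}
(\tau+\Delta)\phi_\tau=F_\tau+\nabla\cdot G_\tau\qquad\text{in }\R^n.
\end{equation}
Put
\[
N(\tau)=\|\phi_\tau\|+\la\tau\ra^{-1/2}\|F_\tau\|+\|G_\tau\|,\qquad
\mathcal N^2=\int_\R\la\tau\ra^{s+1/2}N(\tau)^2\,d\tau .
\]
Then $w(t,x)=\int_\R e^{-it\tau}\phi_\tau(x)\,d\tau$ satisfies
\begin{equation}\label{est:local}
\Big\|\sup_{|t|\leq1}|w(t,\cdot)|\Big\|_{Y_s(B)}\leq C_{B,s}\,\mathcal N .
\end{equation}
\end{proposition}

\begin{proof}
Every point $\zeta$ of the unit sphere has a coordinate with $\zeta_j^2\geq1/n$. Hence there are $\beta_1,\dots,\beta_n\in C_c^\infty(\R^n)$ such that $\sum_j\beta_j=1$ near the unit sphere and
\begin{equation}\label{beta}
\sum_{k\neq j}\zeta_k^2\leq1-\frac1{2n}\qquad\text{on }\operatorname{supp}\beta_j .
\end{equation}
Define
\[
\phi^j_\tau=\one_{\{\tau\geq1\}}\,\beta_j(D/\sqrt\tau)\phi_\tau\quad(1\leq j\leq n),\qquad \phi^0_\tau=\phi_\tau-\sum_{j=1}^n\phi^j_\tau,
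\]
and let $w=w_0+w_1+\dots+w_n$ be the corresponding decomposition.

\medskip
{\bf Step 1: the elliptic part.} If $|\tau|\geq1$, then $|\tau-|\xi|^2|\geq c(|\tau|+|\xi|^2)$ on the Fourier support of $\phi_\tau^0$. So \eqref{helm} gives
\[
\|\phi_\tau^0\|\leq C\big(|\tau|^{-1}\|F_\tau\|+|\tau|^{-1/2}\|G_\tau\|\big)\leq C\la\tau\ra^{-1/2}N(\tau).
\]
The resulting bound is trivial for $|\tau|<1$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\Big\|\sup_{t\in\R}|w_0|\Big\|\leq\int\|\phi_\tau^0\|\,d\tau\leq C\Big(\int\la\tau\ra^{-s-3/2}\,d\tau\Big)^{1/2}\mathcal N\leq C\mathcal N .
\]

\medskip
{\bf Step 2: a representation of $w_1$.} The terms $w_1,\dots,w_n$ are treated in the same way, so we consider $w_1$. Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$. Since $\phi_\tau$ has compact support, $\phi^1_\tau$ is a Schwartz function. Let $b(\tau,x_1,\xi')$ and $\Phi(\tau,x_1,\xi')$ be the Fourier transforms in $x'$ of $\phi^1_\tau$ and of $(\tau+\Delta)\phi_\tau^1$. Both vanish for $\tau<1$.

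For $\tau\geq1$ we have
\[
(\tau+\Delta)\phi^1_\tau=\beta_1(D/\sqrt\tau)(F_\tau+\nabla\cdot G_\tau).
\]
The convolution kernels of $\beta_1(D/\sqrt\tau)$ and $\tau^{-1/2}\nabla\beta_1(D/\sqrt\tau)$ are bounded in $L^1(\la x\ra\,dx)$, uniformly in $\tau\geq1$. As $F_\tau$ and $G_\tau$ are supported in $B$, it follows that
\begin{equation}\label{Phi}
\iint\la y\ra^2|\Phi(\tau,y,\xi')|^2\,dy\,d\xi'\leq C_B\,\tau N(\tau)^2 .
\end{equation}
Also $\Phi$ has bounded support in $(\tau,\xi')$. Hence $\Phi$ is integrable in all its variables, which justifies the use of Fubini's theorem below.

By \eqref{beta}, on the supports of $b$ and $\Phi$ we have
\begin{equation}\label{kappa}
\kappa:=\sqrt{\tau-|\xi'|^2}\geq\sqrt{\tau/(2n)} .
\end{equation}
The function $b$ is Schwartz in $x_1$ and solves $(\partial_{x_1}^2+\kappa^2)b=\Phi$. Therefore
\[
b(\tau,x_1,\xi')=\int_{-\infty}^{x_1}\frac{\sin(\kappa(x_1-y))}{\kappa}\,\Phi(\tau,y,\xi')\,dy .
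\]
We insert this into
\[
w_1(t,x)=(2\pi)^{-\frac{n-1}2}\iint e^{-it\tau+ix'\cdot\xi'}\,b(\tau,x_1,\xi')\,d\xi'\,d\tau
\]
and split the sine into two exponentials. In them we substitute $\xi_1=\pm\kappa$, so that $\tau=|\xi|^2$ and $d\tau=2\kappa\,d\kappa$. The result is
\begin{equation}\label{rep}
w_1(t,x)=\int_{-\infty}^{x_1}\big(e^{it\Delta}g_y\big)(x)\,dy,
\end{equation}
where
\[
\widehat{g_y}(\xi)=-i\sqrt{2\pi}\,\operatorname{sgn}(\xi_1)\,e^{-iy\xi_1}\,\Phi(|\xi|^2,y,\xi').
\]

\medskip
{\bf Step 3: the estimate of $w_1$.} Reversing the substitution and using \eqref{kappa}, we find
\[
\|g_y\|_{H^s}^2\leq C\iint\tau^{s-1/2}|\Phi(\tau,y,\xi')|^2\,d\tau\,d\xi' .
\]
Together with \eqref{Phi} and the Cauchy--Schwarz inequality in $y$, this gives
\[
\int_\R\|g_y\|_{H^s}\,dy\leq C\Big(\int_\R\la y\ra^2\|g_y\|_{H^s}^2\,dy\Big)^{1/2}\leq C\mathcal N .
\]
On the other hand, \eqref{rep} implies the pointwise bound
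\[
\sup_{|t|\leq1}|w_1(t,x)|\leq\int_\R\sup_{|t|\leq1}|e^{it\Delta}g_y(x)|\,dy .
\]
Each $\widehat{g_y}$ has compact support. Minkowski's inequality and Lemma \ref{lem:free} now yield \eqref{est:local} for $w_1$.
\end{proof}

\section{The local smoothing estimates}\label{sec:smoothing}

In this section we verify (H2) for homogeneous operators and show that it is stable under a class of perturbations. We start with an interior estimate.

\begin{lemma}\label{lem:cacc}
Assume \emph{(H1)}. Let $K,K'\subset U$ be compact, with $K$ in the interior of $K'$. Then for $u\in D(H)$,
\begin{equation}\label{cacc}
\|\nabla u\|_{L^2(K)}^2\leq C\big(\|Hu\|_{L^2(K')}\|u\|_{L^2(K')}+\|u\|_{L^2(K')}^2\big).
\end{equation}
In particular, if $\mu\geq1$ and $u=\one_{[-\mu^2,\mu^2]}(H)u$, then
\begin{equation}\label{bern}
\|\nabla u\|_{L^2(K)}\leq C\mu\|u\| .
\end{equation}
\end{lemma}

\begin{proof}
Take a real cutoff $\chi$ that is supported in $K'$ and equals $1$ near $K$. Testing the equation $Hu=Lu$ against $\chi^2u$ gives
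\[
\|(i\nabla+A)(\chi u)\|^2+\int V|\chi u|^2=\operatorname{Re}\la Hu,\chi^2u\ra+\|u\nabla\chi\|^2 .
\]
By (H1), the potential term is at most $C\|\chi u\|_{H^1}\|\chi u\|$ in absolute value, and $A$ is bounded on $K'$. Absorbing $\|\nabla(\chi u)\|$ into the left side proves \eqref{cacc}.
\end{proof}

\begin{proposition}[Homogeneous operators]\label{prop:homog}
If $H$ is homogeneous and satisfies \emph{(H1)}, then it satisfies \emph{(H2)}.
\end{proposition}

\begin{proof}
We may assume that $|\tau|=\lambda^2\geq4$. Let $\psi\in\operatorname{Ran}E_\tau$ with $\|\psi\|=1$. By \eqref{homog}, $\delta_\theta\psi$ has spectral support in $e^{2\theta}[\tau-1,\tau+1]$. These intervals are disjoint when the values of $\theta$ differ by more than $2\lambda^{-2}$. Hence
\begin{equation}\label{orth}
\la\delta_\theta\psi,\delta_{\theta'}\psi\ra=0\qquad\text{if }|\theta-\theta'|>2\lambda^{-2}.
\end{equation}
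Define
\[
\Psi_1=\int_0^{1/\lambda}\delta_\theta\psi\,d\theta,\qquad\Psi_2=\int_0^{1/\lambda}(1-\lambda\theta)\,\delta_\theta\psi\,d\theta .
\]
Expanding the squared norms and using \eqref{orth}, we get $\|\Psi_1\|^2,\|\Psi_2\|^2\leq4\lambda^{-3}$. Both functions have spectral support in $[-4\lambda^2,4\lambda^2]$.

The group $\delta_\theta$ has generator $x\cdot\nabla+\frac n2$. An integration by parts in $\theta$ therefore gives
\[
\psi=\lambda\Psi_1-\Big(x\cdot\nabla+\frac n2\Big)\Psi_2\qquad\text{in }\mathcal D'(X).
\]
Applying \eqref{bern} to $\Psi_2$, we conclude that
\[
\|\psi\|_{L^2(K)}\leq C_K\lambda\big(\|\Psi_1\|+\|\Psi_2\|\big)\leq C_K\lambda^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}[Perturbations]\label{prop:pert}
Let $H_0$ be self-adjoint on $L^2(X)$ and satisfy \emph{(H2)}. Let $W$ be a real measurable function such that
\begin{equation}\label{Wsmooth}
\int_0^1\|We^{-itH_0}f\|^2\,dt\leq C\|f\|^2,\qquad f\in L^2(X).
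\end{equation}
Then $H=H_0+W$ is self-adjoint on $D(H_0)$ and satisfies \emph{(H2)}.
\end{proposition}

\begin{proof}
Let $z=\tau+iM$ with $M\geq1$. Write the resolvent as the Laplace transform of the group and apply \eqref{Wsmooth} on each unit interval. This gives
\[
\|W(H_0-z)^{-1}f\|\leq\int_0^\infty e^{-Mt}\|We^{-itH_0}f\|\,dt\leq CM^{-1/2}\|f\| ,
\]
uniformly in $\tau$. Fix $M$ so that $CM^{-1/2}\leq\frac12$. The Kato--Rellich theorem then gives self-adjointness.

Let $\psi=\one_{[\tau-1,\tau+1]}(H)\psi$ and put $h=(H_0-z)\psi$. Since $h=(H-z)\psi-W\psi$, we have $\|h\|\leq(M+1)\|\psi\|+\frac12\|h\|$. Thus $\|h\|\leq C\|\psi\|$. Let $h_k=\one_{[k,k+1)}(H_0)h$. Hypothesis (H2) for $H_0$ and the Cauchy--Schwarz inequality give
\[
\|\psi\|_{L^2(K)}\leq C\sum_{k\in\Z}\la k\ra^{-1/4}\la k-\tau\ra^{-1}\|h_k\|\leq C\la\tau\ra^{-1/4}\|h\| .
\]
In the last step we used $\la k\ra^{-1/4}\leq C\la\tau\ra^{-1/4}\la k-\tau\ra^{1/4}$.
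\end{proof}

\section{The proof of Theorem \ref{thm:general}}\label{sec:general}

Fix an even function $\vartheta\in C_c^\infty((-1,1))$ with $\vartheta\geq0$ and $\int\vartheta=1$. Put
\[
\eta(t)=\int e^{-it\sigma}\vartheta(\sigma)\,d\sigma .
\]
Then $\eta$ is a Schwartz function and $\eta\geq\cos1>\frac12$ on $[-1,1]$. We will use the expansion
\begin{equation}\label{expand}
Lu=-\Delta u+i\nabla\cdot(Au)+iA\cdot\nabla u+(|A|^2+V)u .
\end{equation}

\subsection{Convergence for $s\geq s_n$}

Let $K\subset U$ be compact, and let $\chi\in C_c^\infty(U)$ equal $1$ on $K$. Assume first that $f$ has bounded spectral support, and set
\[
\psi_\tau=\vartheta(\tau-H)f,\qquad\phi_\tau=\chi\psi_\tau .
\]
By the spectral theorem,
\begin{equation}\label{wu}
w(t):=\int e^{-it\tau}\phi_\tau\,d\tau=\eta(t)\,\chi\,e^{-itH}f .
\end{equation}
By (H1) and \eqref{expand}, the functions $\phi_\tau$ satisfy \eqref{helm} with $G_\tau=i\chi A\psi_\tau$ and
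\begin{align*}
F_\tau={}&\chi(\tau-H)\psi_\tau+(2\nabla\chi+i\chi A)\cdot\nabla\psi_\tau\\
&+\big(\Delta\chi-iA\cdot\nabla\chi+\chi|A|^2+\chi V\big)\psi_\tau .
\end{align*}
The map $\tau\mapsto\psi_\tau$ is continuous into $D(H)$ and has compact support. By Lemma \ref{lem:cacc}, the continuity assumptions of Proposition \ref{prop:local} therefore hold.

Let $K'\subset U$ be a compact neighbourhood of $\operatorname{supp}\chi$. The functions $\psi_\tau$ and $(\tau-H)\psi_\tau$ lie in $\operatorname{Ran}E_\tau$ and have norm at most $C\|E_\tau f\|$. So (H2) gives
\[
\|\psi_\tau\|_{L^2(K')}+\|(\tau-H)\psi_\tau\|_{L^2(K')}\leq C\la\tau\ra^{-1/4}\|E_\tau f\| .
\]
Then \eqref{cacc} gives
\[
\|\nabla\psi_\tau\|_{L^2(\operatorname{supp}\chi)}\leq C\la\tau\ra^{1/4}\|E_\tau f\| .
\]
Since also $\|V\chi\psi_\tau\|\leq C\|\chi\psi_\tau\|_{H^1}$, we obtain $N(\tau)\leq C\la\tau\ra^{-1/4}\|E_\tau f\|$. Consequently
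\[
\mathcal N^2\leq C\int\la\tau\ra^{s}\|E_\tau f\|^2\,d\tau\leq C\|f\|_{\HH^s}^2 .
\]

The integral in \eqref{wu} converges absolutely for almost every $x$. Hence $w/\eta$ is a representative of $e^{-itH}f$ on $[-1,1]\times K$ that is continuous in $t$. Proposition \ref{prop:local}, with any ball $B\supset\operatorname{supp}\chi$, now gives \eqref{est:general} for this $f$.

For general $f\in\HH^s$, choose $f_m$ with bounded spectral support and $\|f-f_m\|_{\HH^s}\leq2^{-m}$. By what we have proved,
\[
\sum_m\ \sup_{|t|\leq1}\big|e^{-itH}(f_{m+1}-f_m)\big|\in Y_s(K).
\]
So for almost every $x\in K$, the functions $e^{-itH}f_m(x)$ converge uniformly in $|t|\leq1$. The limit is continuous in $t$, represents $e^{-itH}f$ for each $t$, and satisfies \eqref{est:general}. Two such representatives agree for all $t$ at almost every $x$, because they agree at rational $t$. Exhausting $U$ by compact sets proves part (i).

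\subsection{Divergence for $s<s_n$}

Fix $0\leq s<s'<s_n$. Let $g_\lambda$ and $T_\lambda$ be as in \eqref{lower}, with $\lambda$ ranging over the large powers of $2$. The union of the sets $T_\lambda$ is a sequence $t_j\to0$. Put
\[
Mf(x)=\sup_j|e^{-it_jH}f(x)| .
\]

\begin{lemma}\label{lem:noset}
There is no set $E\subset U$ of positive measure such that $Mf<\infty$ almost everywhere on $E$ for every $f\in\HH^s$.
\end{lemma}

\begin{proof}
Suppose that $E$ is such a set. After shrinking it, we may assume that $E$ lies in a compact set $K\subset U$ and in a translate of $B_0$. We translate the $g_\lambda$ accordingly, so that \eqref{lower} holds on $E$. By Lemma \ref{lem:nik}, after shrinking $E$ once more,
\begin{equation}\label{L1}
\|Mf\|_{L^1(E)}\leq C\|f\|_{\HH^s},\qquad f\in\HH^s .
\end{equation}

Let $\chi\in C_c^\infty(U)$ equal $1$ on $K$, and set
\[
v(t)=e^{it\Delta}g_\lambda,\qquad w(t)=\eta(\lambda t)\,\chi\,v(t).
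\]
Then \eqref{lower} gives
\begin{equation}\label{wlower}
\Big\|\max_{t\in T_\lambda}|w(t)|\Big\|_{L^1(E)}\geq\tfrac12|E|\,\lambda^{s'} .
\end{equation}
The Fourier transform of $w$ in $t$ is supported in $|\tau|\leq\mu^2/2$, where $\mu^2=2(C_0^2+1)\lambda^2$. By \eqref{expand}, we have $(i\partial_t-L)w=F+\nabla\cdot G$ with $G=-iAw$ and
\[
F=i\lambda\eta'(\lambda t)\chi v+\eta(\lambda t)[\Delta,\chi]v-iA\cdot\nabla w-(|A|^2+V)w .
\]
Both $F$ and $G$ are supported in $\operatorname{supp}\chi$. Since $\|v(t)\|=1$ and $\|\nabla v(t)\|\leq C_0\lambda$,
\[
\|F(t)\|+\lambda\|G(t)\|\leq C\lambda\,\rho(\lambda t),\qquad\rho=|\eta|+|\eta'| .
\]

Let $\Pi_0$ be the spectral projection onto $|H|\leq\mu^2$. For $k\geq1$, let $\Pi_k$ be the projection onto $4^{k-1}\mu^2<|H|\leq4^k\mu^2$. Put $R_k=(i\partial_t-H)\Pi_kw$. For $\varphi\in\operatorname{Ran}\Pi_k$, hypothesis (H1) and the symmetry of $L$ give
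\[
\la R_k(t),\varphi\ra=\la i\partial_tw,\varphi\ra-\la w,H\varphi\ra=\la F(t),\varphi\ra-\la G(t),\nabla\varphi\ra .
\]
By \eqref{bern}, it follows that
\begin{equation}\label{Rk}
\|R_k(t)\|\leq C\,2^k\lambda\,\rho(\lambda t).
\end{equation}

{\bf The term $k=0$.} Since $w(t)\to0$ as $t\to-\infty$, Duhamel's formula reads
\[
\Pi_0w(t)=-i\int_{-\infty}^te^{-itH}\big(e^{it'H}R_0(t')\big)\,dt' .
\]
Minkowski's inequality, \eqref{L1} and \eqref{Rk} give
\[
\Big\|\max_{t\in T_\lambda}|\Pi_0w(t)|\Big\|_{L^1(E)}\leq C\int_\R\|R_0(t')\|_{\HH^s}\,dt'\leq C\lambda^s .
\]

{\bf The terms $k\geq1$.} For $|\tau|\leq\mu^2/2$, the inverse of $\tau-H$ on $\operatorname{Ran}\Pi_k$ has norm at most $C4^{-k}\lambda^{-2}$. Plancherel's theorem in $t$ and \eqref{Rk} give
\[
\|\Pi_kw\|_{L^2_tL^2_x}\leq C4^{-k}\lambda^{-2}\|R_k\|_{L^2_tL^2_x}\leq C2^{-k}\lambda^{-3/2}.
\]
The time frequencies of $\Pi_kw$ lie in an interval of length $\mu^2$. So Bernstein's inequality in $t$ yields
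\[
\Big\|\max_{t\in T_\lambda}|\Pi_kw(t)|\Big\|\leq C2^{-k}\lambda^{-1/2}.
\]

Summing over $k$ and comparing with \eqref{wlower}, we get $|E|\lambda^{s'}\leq C(\lambda^s+\lambda^{-1/2})$. This is false for large $\lambda$.
\end{proof}

It remains to find one datum that diverges almost everywhere. For $f\in\HH^s$ let $Z_f=\{x\in U:Mf(x)=\infty\}$. Choose a sequence $f_m$ for which $Z=\bigcup_mZ_{f_m}$ has maximal Gaussian measure. Then $Z_f\setminus Z$ is a null set for every $f\in\HH^s$. By Lemma \ref{lem:noset}, $U\setminus Z$ is a null set.

Rescale the $f_m$ so that $\|f_m\|_{\HH^s}\leq2^{-m}$, and put
\[
f^{c}=\sum_mc_mf_m,\qquad c=(c_m)\in[0,1]^{\N}.
\]
For almost every $x$, the series $\sum_m|e^{-it_jH}f_m(x)|$ converges for every $j$. Take such an $x$ in $Z_{f_m}$, and fix all coordinates of $c$ except $c_m$. At most one value of $c_m$ makes $Mf^c(x)$ finite, since two such values would force $Mf_m(x)<\infty$.

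By Fubini's theorem, for almost every $c$ we have $Mf^c=\infty$ almost everywhere in $U$. Each $e^{-it_jH}f^c$ is finite almost everywhere, so the upper limit in $j$ is infinite as well. This proves part (ii).\qed

\section{The proofs of Theorem \ref{thm:main} and Theorem \ref{thm:examples}}\label{sec:main}

\begin{proof}[The proof of Theorem \ref{thm:examples}]
(a) The first assertion is Proposition \ref{prop:homog}. For the second, let $Q\geq0$ be the form of $L$ on $C_c^\infty(U)$. Take smooth real functions with $\chi^2+\tilde\chi^2=1$ and $\chi\in C_c^\infty(U)$. The localization formula
\[
Q(\chi u)+Q(\tilde\chi u)=Q(u)+\int\big(|\nabla\chi|^2+|\nabla\tilde\chi|^2\big)|u|^2
\]
and the inequality $Q(\tilde\chi u)\geq0$ show that $\|\chi u\|_{H^1}^2\leq C(Q(u)+\|u\|^2)$.

Thus a sequence that is Cauchy in the form norm converges in $H^1_{\rm loc}(U)$. It follows that $Q$ is closable and that the domain of its closure lies in $H^1_{\rm loc}(U)$. Testing against $C_c^\infty(U)$ gives (H1) for the associated operator. Finally, $C_c^\infty(U)$ is invariant under dilations and $Q(\delta_\theta u)=e^{2\theta}Q(u)$. This gives \eqref{homog}.

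(b) The operator $H_0=-\Delta$ satisfies (H2) by Proposition \ref{prop:homog}. We check \eqref{Wsmooth} for each part of $W$. For the bounded part it is trivial. For the $L^n$ part it follows from H\"older's inequality and the endpoint Strichartz estimate \cite{KT},
\[
\|e^{it\Delta}f\|_{L^2(\R;L^{2n/(n-2)}(\R^n))}\leq C\|f\| .
\]

For a Coulomb term, let $y$ be the orthogonal projection of $x$ onto the three-dimensional space $(\ker\pi_k)^\perp$. Then $|\pi_kx-R_k|\geq c|y-y_k|$ for some point $y_k$. The free group factors into a group in $y$ and a unitary group in the remaining variables. So \eqref{Wsmooth} follows from the estimate of Kato and Yajima \cite{KY},
\[
\big\||y|^{-1}e^{it\Delta_y}f\big\|_{L^2(\R\times\R^3)}\leq C\|f\|_{L^2(\R^3)} .
\]

By Proposition \ref{prop:pert}, $-\Delta+W$ is self-adjoint on $H^2(\R^n)$ and satisfies (H2). Interpolation gives $\HH^s=H^s$ for $0\leq s\leq2$. The Sobolev and Hardy inequalities give $\|Wu\|\leq C\|u\|_{H^1}$, so (H1) holds with $U=\R^n$.
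\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:main}]
The operator $H=\LL_{\A,a}$ falls under Theorem \ref{thm:examples}(a) with $U=\R^n\setminus\{0\}$. We claim that
\begin{equation}\label{equiv}
\HH^s=H^s(\R^n)\qquad\text{with equivalent norms, for }0\leq s<1 .
\end{equation}
Given this, Theorem \ref{thm:general} proves part (ii), and part (i) for $s_n\leq s<1$. The case $s\geq1$ follows by inclusion.

To prove \eqref{equiv}, let $0<s<1$. Since $\A$ and $a$ are bounded, \eqref{hardy} implies that $Q(u)$ is comparable to $\|\nabla u\|^2+\||x|^{-1}u\|^2$. Hence $\HH^1$ is the closure of $C_c^\infty(\R^n\setminus\{0\})$ in the norm $\|u\|_{H^1}+\||x|^{-1}u\|$. By the spectral theorem, $\HH^s$ is the real interpolation space $(L^2,\HH^1)_{s,2}$. As $\HH^1\subset H^1$, we obtain $\HH^s\subset H^s$.

Conversely, let $f\in H^s$ and $0<r\leq1$. Let $S_r$ be the Fourier projection onto $|\xi|\leq1/r$, and let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. The function
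\[
f_r=(1-\zeta(x/r))S_rf
\]
lies in $H^1$ and vanishes near the origin, so it belongs to $\HH^1$. A direct estimate gives
\[
\|f-f_r\|+r\|f_r\|_{\HH^1}\leq C\Big(\|f-S_rf\|+r\|S_rf\|_{H^1}+\big\|\min(1,r/|x|)f\big\|\Big).
\]
We square this and integrate over $0<r\leq1$ against $r^{-2s-1}dr$. By Plancherel's theorem, the first two terms on the right contribute at most $C\|f\|_{H^s}^2$. The third contributes at most $C\||x|^{-s}f\|^2$. This is bounded by $C\|f\|_{H^s}^2$ by the fractional Hardy inequality, which holds because $s<1\leq n/2$. Therefore $\|f\|_{\HH^s}\leq C\|f\|_{H^s}$, and \eqref{equiv} follows.
\end{proof}

\end{document}
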